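\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{MainTheorem}{Theorem}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\CS}{\mathcal{CS}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\chull}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Constant slope by counting and contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37E05, 37B40}
\keywords{Piecewise monotone maps, constant slope, semiconjugacy,
topological entropy}

\begin{document}

\begin{abstract}
Alsed\`a and Misiurewicz proved that every piecewise continuous
piecewise monotone interval map of entropy $\log\beta>0$ is
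semiconjugate to a map of constant slope $\beta$. We give a short
self-contained proof. It rests on one counting identity and one
contraction estimate, and it needs compactness only for finitely many
real numbers. Discontinuities and intervals of constancy require no
separate argument.
\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

Constant slope models for interval maps go back to Parry~\cite{Parry},
who found them for transitive maps. Milnor and Thurston~\cite{MT} used
kneading theory to show that any continuous piecewise monotone map of
positive entropy has such a model as a factor. Alsed\`a and
Misiurewicz~\cite{AM}, adapting an argument from~\cite{ALM}, proved
this for maps that may have discontinuities and intervals of
constancy. They pass to a piecewise strictly monotone factor,
approximate it by Markov maps, and apply the Perron--Frobenius Theorem,
lower semicontinuity of entropy and the Arzel\`a--Ascoli Theorem. We
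prove their main theorem in its full generality with none of these
tools.

The simplest earlier proof that we know is Preston's real-variable
version~\cite{Pr} of the one in~\cite{MT}. It is written for
continuous piecewise strictly monotone maps. From those two papers we
take the idea of normalizing a generating function and letting its
variable $t$ tend to $1/\beta$ (compare also
Patterson~\cite{Pat}). As in~\cite{Pr}, the divergence at $1/\beta$
comes from submultiplicativity. Our auxiliary functions $\psi_t$ are a
variant of the discontinuous semiconjugacies that Rugh and
Tan~Lei~\cite{RT} study, together with their limit, by means of
weighted kneading theory.

The simplification lies in the passage to the limit. Preston proves
that a function of intervals is asymptotically additive and
asymptotically scaled by the map, bounds it on the laps of all
iterates, makes it converge on countably many intervals by a diagonal
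argument, and extends the convergence to all intervals. He then proves
that the resulting semiconjugacy is continuous, that a factor map
exists, and that this map is piecewise linear. Here a count of
itineraries shows that $\psi_t$ solves \emph{exactly} a contracting
equation with \emph{finitely many} coefficients. The fixed point of a
contraction depends continuously on parameters, so it is enough to
make these coefficients converge. The single inequality~\eqref{cauchy}
then gives uniform convergence, continuity of the limit follows, and
the limit equation is already the formula for the factor map.

Let us fix the terminology, which follows~\cite{AM}. The words
\emph{increasing} and \emph{monotone} are used in the weak sense. An
\emph{interval} need not be closed and may be a single point, and
$\chull{x,y}$ is the closed interval with endpoints $x$ and $y$. We put
$I=[0,1]$. A map $f\colon I\to I$ belongs to $\PM$ if there are points
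$0=x_0<x_1<\dots<x_s=1$ such that $f$ is continuous and monotone on
each $(x_{i-1},x_i)$. We fix such points with $s$ minimal and call the
intervals $[x_{i-1},x_i]$ the \emph{laps} of $f$. When $f$ is
considered on a lap, its values at the endpoints are understood as
limits from inside that lap. The class $\CS_\beta$ consists of the
maps from $\PM$ that are piecewise affine with slopes $\pm\beta$.

By $\HH_f$ we denote the class of continuous increasing surjections
$\psi\colon I\to I$ that are \emph{$f$-compatible}: if $J$ is a lap of
$f$ and $\psi(J)$ is a point, then $\psi(f(J))$ is a point. Such a
$\psi$ \emph{semiconjugates} $f$ to $g$ if $\psi\circ f=g\circ\psi$ on
every lap $J$ that $\psi$ does not collapse to a point. The values of
$g$ at the endpoints of $\psi(J)$ are again limits from inside. This is
the meaning of the term in~\cite{AM}. For continuous maps we obtain the
equality everywhere (Corollary~\ref{cont}).

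\section{Partitions and entropy}\label{sec-part}

Let $f\in\PM$. In order to iterate $f$ we regard it as an ordinary
function, with arbitrary values at the points $x_i$. As in~\cite{AM},
its entropy is
\[
h(f)=\lim_{n\to\infty}\frac1n\log c_n,
\]
where $c_n$ is the number of laps of $f^n$ (see~\cite{MZ} for the
equivalence with other definitions). \emph{For the rest of the paper
we assume that $h(f)=\log\beta>0$.}

Let $\PP$ be the partition of $I$ into the open intervals
$(x_{i-1},x_i)$ and the singletons $\{x_i\}$. Set $\PP_0=\{I\}$, and
let $\PP_{n+1}$ consist of the nonempty sets $A\cap f^{-1}(B)$ with
$A\in\PP$ and $B\in\PP_n$. Thus $\PP_n$ sorts the points of $I$ by the
first $n$ terms of their itineraries with respect to $\PP$. The map $f$
is continuous and monotone on each element of $\PP$. By induction, each
element of $\PP_n$ is an interval on which $f^n$ is continuous and
monotone. Let $p_n$ be the number of these elements. The following
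facts are standard, and we prove them for completeness.

\begin{lemma}\label{growth}
We have $\lim_{n\to\infty}p_n^{1/n}=\beta$, and $p_n\ge\beta^n$ for
all $n$.
\end{lemma}

\begin{proof}
The interiors and the endpoints of the laps of $f^k$ partition $I$ into
at most $3c_k$ intervals on which $f^k$ is monotone. Intersecting them
with the sets $f^{-k}(A)$, $A\in\PP$, we get a partition $\QQ_k$ into
at most $3p_1c_k$ intervals. The common refinement of
$\QQ_0,\dots,\QQ_{n-1}$ is finer than $\PP_n$, and each of its cuts is
a cut of some $\QQ_k$. Hence
\[
c_n\le p_n\le 3p_1(c_0+\dots+c_{n-1})\qquad(n\ge1),
\]
which gives the limit. An itinerary of length $kn$ is a concatenation
of $k$ itineraries of length $n$, so $p_n\ge p_{kn}^{1/k}$. Letting
$k\to\infty$ we get $p_n\ge\beta^n$.
\end{proof}

\section{Counting from the left}\label{sec-count}

Let $N_n(x)$ be the number of elements of $\PP_n$ that lie entirely to
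the left of $x$. The function $N_n$ increases from $N_n(0)=0$ to
$N_n(1)=p_n-1$, and $N_0=0$. For $A\in\PP$ put $\sigma_A=1$ if $f$ is
increasing on $A$, and $\sigma_A=-1$ otherwise.

\begin{lemma}\label{count}
For every $n\ge0$ and $A\in\PP$, the function
$N_{n+1}-\sigma_A\,N_n\circ f$ is constant on $A$.
\end{lemma}

\begin{proof}
Let $x<y$ be points of $A$. Since $f$ maps $[x,y]$ onto
$\chull{f(x),f(y)}$, the elements of $\PP_{n+1}$ that meet $[x,y]$ are
exactly the sets $A\cap f^{-1}(B)$, where $B\in\PP_n$ meets
$\chull{f(x),f(y)}$. Counting them in both ways we get
\[
N_{n+1}(y)-N_{n+1}(x)+1=\sigma_A\bigl(N_n(f(y))-N_n(f(x))\bigr)+1.
\qedhere
\]
\end{proof}

For $0<t<1/\beta$ define
\[
Z(t)=\sum_{n=0}^\infty (p_n-1)t^n,\qquad
\psi_t(x)=\frac1{Z(t)}\sum_{n=0}^\infty N_n(x)t^n.
\]
By Lemma~\ref{growth} both series converge, the second one uniformly
in $x$, and
\begin{equation}\label{diverge}
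Z(t)\ge\frac1{1-\beta t}-\frac1{1-t}>0.
\end{equation}
So $\psi_t$ is an increasing function with $\psi_t(0)=0$ and
$\psi_t(1)=1$. It is not continuous. By the \emph{jump} of an
increasing function $\varphi$ at $x$ we mean $\varphi(x+)-\varphi(x-)$,
where $\varphi(0-)=\varphi(0)$ and $\varphi(1+)=\varphi(1)$.

\begin{lemma}\label{family}
For every $A\in\PP$ and $0<t<1/\beta$ there is a number
$a_A(t)\in[-1,2]$ such that
\begin{equation}\label{exact}
\psi_t(x)=a_A(t)+\sigma_A\,t\,\psi_t(f(x))\qquad\text{for all }x\in A.
\end{equation}
Moreover, the supremum of the jumps of $\psi_t$ tends to $0$ as
$t\nearrow1/\beta$.
\end{lemma}

\begin{proof}
Multiply the function from Lemma~\ref{count} by $t^{n+1}/Z(t)$ and sum
over $n\ge0$. Since $N_0=0$, the sum is
$\psi_t-\sigma_A\,t\,\psi_t\circ f$. This function is therefore
constant on $A$, and its value lies in $[-1,2]$ because
$0\le\psi_t\le1$.

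A small neighborhood of a point meets at most three elements of
$\PP_n$, so the jumps of $N_n$ are at most $2$. By the uniform
convergence of the series, the jumps of $\psi_t$ are at most
$2/((1-t)Z(t))$. By~\eqref{diverge} and since $\beta>1$, this bound
tends to $0$.
\end{proof}

\section{Main theorem}\label{sec-main}

\begin{MainTheorem}[Alsed\`a and Misiurewicz]\label{main}
For every $f\in\PM$ with $h(f)=\log\beta>0$ there exist $g\in\CS_\beta$
and $\psi\in\HH_f$ such that $\psi$ semiconjugates $f$ to $g$.
\end{MainTheorem}

\begin{proof}
Let $\norm{\cdot}$ be the supremum norm on $I$, and let
$0<r,t<1/\beta$. Subtracting the equations~\eqref{exact} for $r$ and
for $t$, we get
\begin{equation}\label{cauchy}
\norm{\psi_r-\psi_t}\le\max_{A\in\PP}\abs{a_A(r)-a_A(t)}+\abs{r-t}
  +\frac1\beta\norm{\psi_r-\psi_t}.
\end{equation}
As $\PP$ is finite, there is a sequence $t_k\nearrow1/\beta$ along
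which each $a_A(t_k)$ converges to some number $a_A$. Since
$1/\beta<1$, it follows from~\eqref{cauchy} that the functions
$\psi_{t_k}$ form a Cauchy sequence. Their uniform limit $\psi$ is
increasing, with $\psi(0)=0$ and $\psi(1)=1$. Its jump at any point is
at most the jump of $\psi_{t_k}$ plus $2\norm{\psi-\psi_{t_k}}$, so it
is zero by Lemma~\ref{family}. Thus $\psi$ is continuous and
surjective.

Let $J$ be a lap of $f$, and let $A\in\PP$ be the corresponding open
interval. Passing to the limit in~\eqref{exact} we obtain
\begin{equation}\label{branch}
\psi(f(x))=g_J(\psi(x)),\qquad\text{where }
g_J(z)=\sigma_A\,\beta\,(z-a_A),
\end{equation}
for all $x\in A$, and then by continuity for all $x\in J$. In
particular, $g_J$ maps $\psi(J)$ into $I$, and if $\psi(J)$ is a point
then so is $\psi(f(J))$. Hence $\psi\in\HH_f$. The nondegenerate
intervals among the $\psi(J)$ cover $I$ and have disjoint interiors.
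Set $g=g_J$ on each of them. Then $g\in\CS_\beta$, and
by~\eqref{branch} $\psi$ semiconjugates $f$ to $g$.
\end{proof}

The statements of~\cite{AM} on conjugacy for transitive maps and on
graph maps are deduced there from Theorem~\ref{main} without reference
to its proof, so we do not repeat them.

\section{Continuous maps}\label{sec-cont}

Formula~\eqref{branch} holds also on the collapsed laps. This yields
the theorem of Milnor and Thurston, with intervals of constancy
allowed.

\begin{MainCorollary}\label{cont}
If the map $f$ in Theorem~\ref{main} is continuous, then the map $g$
constructed above is continuous and $\psi\circ f=g\circ\psi$ on all of
$I$.
\end{MainCorollary}

\begin{proof}
Let $z\in I$. The laps that meet the interval $\psi^{-1}(z)$ are
consecutive. If $J$ and $K$ are two adjacent ones, their common
endpoint $x$ lies in $\psi^{-1}(z)$, so~\eqref{branch} gives
$g_J(z)=\psi(f(x))=g_K(z)$. Therefore $g_J(z)$ is the same for all laps
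$J$ with $z\in\psi(J)$, collapsed or not. Together with~\eqref{branch},
this proves both claims.
\end{proof}

\end{document}
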